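# A von Neumann inequality for the Weyl calculus in a high-dimensional setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the norm of a Weyl operator $Op_h(F)$ in $L^2(\mathbb R^n)$ is at most the supremum of $|F|$ on the polystrip $|\mathrm{Im}\,x_j|<r_j$, $|\mathrm{Im}\,\xi_j|<s_j$, provided that $r_js_j\ge \pi h/4$ for every $j$. The constant is $1$ in every dimension, and no summability condition is imposed. The threshold $\pi h/4$ is optimal, and the estimate has no analogue for $C^\infty$ symbols. We deduce a Beals characterization, stability under products and inverses, and an Egorov theorem in operator norm for extensive Hamiltonians, all with constants independent of $n$. We also define these operators in Fock space.

2020 Mathematics Subject Classification: 35S05, 47A20, 81Q20, 81S30.

## 1. Introduction.

The Weyl operator with symbol $F$ on $\mathbb R^{2n}$ is given, for $h>0$, by

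$$(Op_h(F)f)(x)=(2\pi h)^{-n}\int_{\mathbb R^{2n}}e^{\frac ih(x-y)\cdot\xi}\,F\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi. \tag{1.1}$$

The Calderón–Vaillancourt theorem [C-V] bounds its norm in $L^2(\mathbb R^n)$ with a constant that grows with $n$. Amour, Jager and Nourrigat [A-J-N1] obtained an estimate in which the dimension does not appear. Suppose that $|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod\rho_j^{\alpha_j}\delta_j^{\beta_j}$ whenever all $\alpha_j,\beta_j\le2$, and that $h\rho_j\delta_j\le1$. Then

$$\|Op_h(F)\|\le M\prod_{j=1}^n(1+81\pi h\rho_j\delta_j). \tag{1.2}$$

This led to a composition theorem [A-N], a calculus in Wiener spaces [A-J-N2], a Beals characterization [A-L-N1], and a coordinate-free version based on a trace class quadratic form [A-L-N2]. In all these works, uniformity in $n$ comes from a summability condition, which limits the total influence of the variables.

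Our purpose is to remove this condition. We use symbols which are analytic with respect to the $\ell^\infty$ norm of the phase space. Such classes go back to Sjöstrand's work on Schrödinger operators in large dimension [S]. Nourrigat and Royer [N-R] used them to describe the symbol of $e^{-tOp_h(a)}$ uniformly in $n$. We determine exactly when quantization is a contraction on them.

**Theorem 1.1.** *Let $h>0$, let $r_j,s_j>0$ for $1\le j\le n$, and set*

$$T=\{(x,\xi)\in\mathbb C^{2n}:\ |\mathrm{Im}\,x_j|<r_j,\ |\mathrm{Im}\,\xi_j|<s_j\ \text{ for all } j\}.$$

*i) If $r_js_j\ge\pi h/4$ for every $j$, then every bounded holomorphic function $F$ on $T$ satisfies*

$$\|Op_h(F)\|\le\sup_T|F|. \tag{1.3}$$

*ii) For each $\gamma\in(0,\pi/4)$ there is $q>1$ with the following property. If $r_js_j\le\gamma h$ for $m$ values of $j$, there is a holomorphic function $F$ on $T$ with $|F|\le1$ and $\|Op_h(F)\|\ge q^m$.*

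The proof of i) shows that the Weyl calculus has a normal dilation: $Op_h(F)$ is the compression of the operator of multiplication by $F$ on a set of complex points. The inequality therefore also holds for operator-valued symbols.

The hypothesis of analyticity is stronger than the regularity needed for (1.2). It cannot be replaced by smoothness, however small $h$ is. We write $|Z|_\infty$ for the largest modulus of the coordinates of $Z$.

**Proposition 1.2.** *There are functions $F_n\in C^\infty(\mathbb R^{2n})$ and constants $C_k$, independent of $n$, such that*

$$|d^kF_n(X)(U_1,\dots,U_k)|\le C_k|U_1|_\infty\cdots|U_k|_\infty\qquad(k\ge0),$$

*and such that, for every $h>0$, $\|Op_h(F_n)\|$ grows exponentially with $n$.*

To state the consequences of Theorem 1.1, set

$$T_r=\{Z\in\mathbb C^{2n}:|\mathrm{Im}\,Z|_\infty<r\},\qquad\|F\|_r=\sup_{T_r}|F|,\qquad\kappa=\tfrac12\sqrt{\pi h}.$$

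We denote by $H^\infty(T_r)$ the space of bounded holomorphic functions on $T_r$. For $X=(x,\xi)\in\mathbb R^{2n}$, let $(W_Xf)(u)=e^{\frac ih\xi\cdot(u-x/2)}f(u-x)$. Then

$$W_X^*\,Op_h(F)\,W_X=Op_h(F(\cdot+X)). \tag{1.4}$$

Let $\mathcal A_r$ be the Banach algebra of bounded operators $A$ such that $X\mapsto W_X^*AW_X$ has a bounded holomorphic extension $A(Z)$ to $T_r$. Its norm is $\sup_{T_r}\|A(Z)\|$.

**Theorem 1.3.** *Let $r>\kappa$.*

*i) The map $Op_h$ is a contraction from $H^\infty(T_r)$ to $\mathcal A_{r-\kappa}$. The Weyl symbol map is a contraction from $\mathcal A_r$ to $H^\infty(T_{r-\kappa})$.*

*ii) If $r>2\kappa$, then for any number $m$ of factors, $Op_h(F_1)\cdots Op_h(F_m)=Op_h(G)$ with $\|G\|_{r-2\kappa}\le\|F_1\|_r\cdots\|F_m\|_r$.*

*iii) Suppose that $\|F\|_r\le1$, that $Op_h(F)$ has an inverse of norm at most $K$, and that $r'=(r-\kappa)/4K>\kappa$. Then this inverse is $Op_h(G)$, with $\|G\|_{r'-\kappa}\le2K$.*

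Our main application concerns the dynamics. The Hamiltonian may be extensive, and no lattice or range of interaction is specified. We assume:

**(A)** The function $a$ is holomorphic in $T_R$ and real on $\mathbb R^{2n}$. Its Hessian satisfies $\sum_{k=1}^{2n}|\partial_j\partial_ka|\le\lambda$ in $T_R$, for every $j\le 2n$.

Let $H$ be the self-adjoint closure of $Op_h(a)$, and let $\Phi_t$ be the Hamiltonian flow of $a$.

**Theorem 1.4.** *There are absolute constants $C,c>0$ with the following property. Assume (A), let $0<r\le R/2$, and let $\|F\|_r\le1$. Set*

$$r_t=re^{-\lambda|t|},\qquad\theta_t=\frac{h^2}{R\,r_t^3},$$

*and suppose that $r_t\ge\sqrt{\pi h}$. Then*

$$\|e^{itH/h}Op_h(F)e^{-itH/h}-Op_h(F\circ\Phi_t)\|\le C\theta_t. \tag{1.5}$$

*Moreover, there is a symbol $F_t$ such that $\|F_t-F\circ\Phi_t\|_{r_t/2}\le C\theta_t$ and*

$$\|e^{itH/h}Op_h(F)e^{-itH/h}-Op_h(F_t)\|\le Ce^{-c/\sqrt{\theta_t}}. \tag{1.6}$$

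For bounded times, the errors are thus $O(h^2)$ and $O(e^{-c'/h})$, for any number of degrees of freedom. The error in (1.5) remains $O(\sqrt h)$ up to the time $(2\lambda)^{-1}\log(r^2/\pi h)$.

In fixed dimension, Egorov's theorem up to logarithmic times is proved in [B-G-P] and [B-R]. Estimates uniform in the number of particles are known for mean-field systems, for instance in [G-M-P], where the error is a transport cost per particle. For Wick observables in field theory, see [M].

The work [A-J-N1] was a step towards infinite dimension. Let $\Omega(u)=(\pi h)^{-1/4}e^{-u^2/2h}$. We realize the Fock space $\mathcal F$ as the infinite tensor product of copies of $L^2(\mathbb R)$ based on $\Omega$.

**Theorem 1.5.** *There is an absolute constant $c>0$ with the following property. Let $F$ be a function on the finitely supported sequences $Z=(Z_j)$, $Z_j\in\mathbb C^2$, such that $|\mathrm{Im}\,Z|_\infty<r$. Suppose that $|F|\le1$ and that each function $F_n=F(Z_1,\dots,Z_n,0,\dots)$ is holomorphic. If $h\le cr^2$, then $Op_h(F_n)\otimes I$ converges strongly in $\mathcal F$ to an operator of norm at most $1$.*

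*Example 1.6.* The function $\ell(x)=\log\sum_{j\le n}e^{x_j}$ is a regularized maximum of the $x_j$. If $|\mathrm{Im}\,x|_\infty<r\le\pi/2$, the sum lies in the sector $|\arg|<r$, so that $|\mathrm{Im}\,\ell(x)|<r$. Let $f$ be bounded and holomorphic in the product of two strips of half-width $r$, and set $F_n=f(\ell(x),\ell(\xi))$. Theorem 1.1 gives $\|Op_h(F_n)\|\le\sup|f|$ for all $n$ as soon as $h\le4r^2/\pi$.

When all the other variables tend to $-\infty$, $F_n$ tends to $f(x_j,\xi_j)$. The hypothesis of (1.2) therefore forces $M\rho_j\delta_j\ge\sup_{\mathbb R^2}|\partial_1\partial_2f|$ for each $j$. The right side of (1.2) is then unbounded in $n$, unless $\partial_1\partial_2f=0$.

*Example 1.7.* Hypothesis (A) holds, with $R$ and $\lambda$ independent of $n$, for

$$a=\sum_j\big(\xi_j^2+U(x_j)\big)+\sum_{j,k}g_{jk}V(x_j-x_k).$$

Here $U$ and $V$ are real, $U''$ and $V''$ are bounded and holomorphic in a strip, and the real coefficients $g_{jk}$ are such that $\sum_k(|g_{jk}|+|g_{kj}|)$ is bounded independently of $j$ and $n$. This covers the homogeneous chain and the mean-field Hamiltonian of [A-J-N1], for analytic $V$. Theorem 1.4 applies to local observables, to empirical averages, and to the observables of Example 1.6.

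Three classical ideas enter the proofs. Writing an operator as an average of translates of a trace class operator is the method of Cordes [C] and Kato [K]. Positive measures on the complexified phase space appear in quantum optics [D-G], with unbounded imaginary parts. Lemma 5.1 uses the Schwarz–Pick inequality in the manner of the proof of Bohr's theorem on power series. The new point is that the Poisson kernel of a polystrip of the critical size is the symbol of a positive operator (Lemma 2.2).

## 2. Weyl quantization as a positive quantization.

The operators with symbols $F(x,\xi)$ and $F(\mu_1x_1,\dots,\mu_nx_n,\xi_1/\mu_1,\dots,\xi_n/\mu_n)$, where $\mu_j>0$, are unitarily equivalent. In Theorem 1.1 i) we may therefore assume that $r_j=s_j\ge\kappa$. After shrinking the domain, we may assume that $T=T_\kappa$.

We denote by $\mathbf E$ the average over $\varepsilon\in\{-1,1\}^{2n}$, and we set

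$$p(x)=\frac1{2\kappa\cosh(\pi x/2\kappa)},\qquad P(x,\xi)=\prod_{j=1}^np(x_j)p(\xi_j).$$

**Lemma 2.1.** *If $F\in H^\infty(T_r)$ with $r>\kappa$, then, for real $X$,*

$$F(X)=\int_{\mathbb R^{2n}}P(X-Y)\,\mathbf E\,F(Y+i\kappa\varepsilon)\,dY. \tag{2.1}$$

*Proof.* In one variable, integrate $F(z)/\sinh(\pi(z-x)/2\kappa)$ along the boundary of the strip $|\mathrm{Im}\,z|\le\kappa$. The only pole is $z=x$, with residue $2\kappa F(x)/\pi$. At $z=y\pm i\kappa$ the denominator equals $\pm i\cosh(\pi(y-x)/2\kappa)$. Hence

$$F(x)=\int p(x-y)\,\tfrac12\big(F(y+i\kappa)+F(y-i\kappa)\big)\,dy.$$

It remains to apply this formula in each variable. ∎

In particular, $\int p(x)e^{ikx}dx=1/\cosh(\kappa k)$. For $\tau\in(0,\infty)^n$, set

$$\varphi_\tau(u)=\kappa^{-n/2}\exp\Big(-\sum_j\tau_j\cosh\frac{\pi u_j}{2\kappa}\Big).$$

**Lemma 2.2.** *The operator $\Gamma=(2\pi h)^nOp_h(P)$ is positive and has trace $1$. More precisely,*

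$$\Gamma f=\int\langle f,\varphi_\tau\rangle\,\varphi_\tau\,d\tau,\qquad\int\|\varphi_\tau\|^2d\tau=1. \tag{2.2}$$

*Proof.* Since $\Gamma$ is a tensor product, we may take $n=1$. By (1.1), its kernel is

$$\Gamma(u,v)=\frac1{2\kappa\,\cosh\big(\pi(u+v)/4\kappa\big)\,\cosh\big(\kappa(u-v)/h\big)}.$$

The choice of $\kappa$ means that $\kappa/h=\pi/4\kappa$. The addition formula then gives

$$\Gamma(u,v)=\frac1{\kappa\big(\cosh(\pi u/2\kappa)+\cosh(\pi v/2\kappa)\big)}=\int_0^\infty\varphi_\tau(u)\varphi_\tau(v)\,d\tau.$$

Finally, $\int\Gamma(u,u)\,du=\int p=1$. ∎

Let $\mathcal K$ be the $L^2$ space of functions of $(X,\tau,\varepsilon)$, for the measure $(2\pi h)^{-n}dX\,d\tau$ and the uniform probability in $\varepsilon$. Set

$$(\mathcal Vf)(X,\tau,\varepsilon)=\langle f,W_X\varphi_\tau\rangle.$$

Moyal's identity states that $(2\pi h)^{-n}\int|\langle f,W_X\varphi\rangle|^2dX=\|f\|^2\|\varphi\|^2$. Together with (2.2), it shows that $\mathcal V$ is an isometry from $L^2(\mathbb R^n)$ into $\mathcal K$.

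**Proposition 2.3.** *If $F\in H^\infty(T_r)$ with $r>\kappa$, then*

$$Op_h(F)=\mathcal V^*M_F\mathcal V, \tag{2.3}$$

*where $M_F$ is the multiplication by $F(X+i\kappa\varepsilon)$ in $\mathcal K$.*

*Proof.* Let $f,g\in\mathcal S(\mathbb R^n)$. Then $\langle Op_h(F)f,g\rangle$ is the integral of $F$ against a Schwartz function, the Wigner function of $f$ and $g$. By (2.1) and Fubini's theorem,

$$\langle Op_h(F)f,g\rangle=\int\mathbf E\,F(X+i\kappa\varepsilon)\,\langle Op_h(P(\cdot-X))f,g\rangle\,dX.$$

By (1.4), $Op_h(P(\cdot-X))=(2\pi h)^{-n}W_X\Gamma W_X^*$. Inserting (2.2) gives (2.3). ∎

*End of the proof of Theorem 1.1 i).* Let $F\in H^\infty(T_\kappa)$ and $0<\eta<1$. Proposition 2.3 applies to $F(\eta\,\cdot)$ and gives $\|Op_h(F(\eta\,\cdot))\|\le\|F\|_\kappa$. As $\eta\to1$, the matrix elements between Schwartz functions tend to those of $Op_h(F)$, by dominated convergence. ∎

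## 3. Proofs of Theorem 1.1 ii) and of Proposition 1.2.

Both statements rest on a test with two distant bumps in dimension one.

**Lemma 3.1.** *Let $f$ be real, even, bounded and continuous. Let $(L_k)$ be a finite increasing sequence of positive numbers, or an infinite one tending to infinity. Let $(b_k)$ be real and summable, and set*

$$G(x,\xi)=f(x)\Big(1+\sum_kb_k\cos(2L_k\xi/h)\Big).$$

*If $b_mf(0)>2f(L_m)$ for some $m$, then $\|Op_h(1-\eta G)\|>1$ for every $\eta>0$.*

*Proof.* The operator with symbol $f(x)\cos(2L\xi/h)$ sends $u$ to

$$\tfrac12\big(f(x+L)u(x+2L)+f(x-L)u(x-2L)\big).$$

Take $u(x)=v(x-L_m)-v(x+L_m)$, where $v$ is real, normalized in $L^2$, and supported near $0$. If this support is small enough, the terms with $k\ne m$ do not contribute to $\langle Op_h(G)u,u\rangle$. As the support shrinks to $\{0\}$, this scalar product tends to $2f(L_m)-b_mf(0)<0$. Thus $\langle Op_h(1-\eta G)u,u\rangle>\|u\|^2$ for some $u$. ∎

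*End of the proof of Theorem 1.1 ii).* First let $n=1$ and $rs=\gamma h$. Since $\gamma<\pi/4$, we can choose $\beta$ with $2s/h<\beta<\pi/2r$. We then choose $\eta_0\in(0,1)$ with $\omega=\beta r+\arcsin\eta_0<\pi/2$, and we set

$$G(x,\xi)=\frac1{\cosh\beta x}\Big(1+\eta_0\,\frac{\cos(2L\xi/h)}{\cosh(2Ls/h)}\Big).$$

For $|\mathrm{Im}\,x|<r$ we have $|\cosh\beta x|\ge\cos\beta r$ and $|\arg\cosh\beta x|\le\beta r$. For $|\mathrm{Im}\,\xi|<s$ the second factor is within $\eta_0$ of $1$. So $G$ is bounded on $T$ and $|\arg G|\le\omega$. If $\eta\sup|G|\le2\cos\omega$, the function $F=1-\eta G$ therefore satisfies $|F|\le1$ on $T$.

Since $\beta>2s/h$, we have $\eta_0/\cosh(2Ls/h)>2/\cosh\beta L$ for large $L$. Lemma 3.1 then gives $q=\|Op_h(F)\|>1$.

By dilations in $x$ and $\xi$, the same $q$ serves for all $r,s,h$ with $rs\le\gamma h$. In dimension $n$, take the product of such functions over the $m$ indices concerned. The norm of a tensor product is the product of the norms. ∎

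*Proof of Proposition 1.2.* Set $b_k=b\,e^{-2^k/k}$, where $b>0$ is such that $\sum_{k\ge1}b_k\le1/2$. Let

$$G(x,\xi)=\frac1{\cosh x}\Big(1+\sum_{k\ge1}b_k\cos(2^k\xi)\Big),\qquad F_n=\prod_{j\le n}\Big(1-\tfrac13G(x_j,\xi_j)\Big).$$

For a given $h$, we have $b_m>2/\cosh(2^{m-1}h)$ when $m$ is large. Lemma 3.1 gives $\|Op_h(F_n)\|=q(h)^n$ with $q(h)>1$.

On the other hand, $0<G\le3/2$ and $|\partial^\alpha G|\le C_\alpha G$. The function $g=-\log(1-G/3)$ therefore satisfies $|\partial^\alpha g|\le C'_\alpha g$. Write $F_n=e^{-S}$, where $S=\sum_jg(x_j,\xi_j)\ge0$. The norm of $d^kS$ as a multilinear form on $\ell^\infty$ is at most $C''_kS$. That of $d^kF_n$ is thus at most $C'''_k(1+S)^ke^{-S}$, which is bounded independently of $n$. ∎

## 4. Proof of Theorem 1.3.

By analytic continuation, every $A\in\mathcal A_r$ satisfies

$$A(X+Z)=W_X^*A(Z)W_X\qquad(X\in\mathbb R^{2n},\ Z\in T_r). \tag{4.1}$$

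i) If $F\in H^\infty(T_r)$ and $Z\in T_{r-\kappa}$, Theorem 1.1 gives $\|Op_h(F(\cdot+Z))\|\le\|F\|_r$. This bounded family of operators is weakly holomorphic, hence holomorphic. By (1.4), it is the required extension.

Conversely, let $A\in\mathcal A_r$ and set

$$F(Z)=\mathbf E\,\mathrm{Tr}\big(\Gamma A(Z+i\kappa\varepsilon)\big),\qquad Z\in T_{r-\kappa}.$$

By Lemma 2.2, $\|F\|_{r-\kappa}\le\|A\|_{\mathcal A_r}$. We check that $F$ is the symbol of $A$.

Let $b\in\mathcal S'$ be the Weyl symbol of the bounded operator $B=\mathbf E\,A(i\kappa\varepsilon)$. The function $P$ is even and belongs to $\mathcal S$. For real $X$, (4.1) and the trace formula therefore give

$$F(X)=\mathrm{Tr}(\Gamma W_X^*BW_X)=(b*P)(X).$$

Now $b*P$ is the symbol of the operator

$$\int P(X)\,W_X^*BW_X\,dX=\int P(X)\,\mathbf E\,A(X+i\kappa\varepsilon)\,dX.$$

By Lemma 2.1, applied to the matrix elements of $A(Z)$, this operator is $A$.

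ii) This follows from i), because the norm of $\mathcal A_{r-\kappa}$ is submultiplicative.

iii) Let $A=Op_h(F)$, so that $\|A\|_{\mathcal A_{r-\kappa}}\le1$ and $K\ge1$. For real $Y$ with $|Y|_\infty<r'$, Schwarz's lemma applied to $\zeta\mapsto A(\zeta Y)-A$ gives

$$\|A(iY)-A\|\le\frac{2|Y|_\infty}{r-\kappa}\le\frac1{2K}.$$

Hence $A(iY)$ is invertible, with $\|A(iY)^{-1}\|\le2K$. By (4.1), the same holds for $A(Z)$ throughout $T_{r'}$. Thus $\|A^{-1}\|_{\mathcal A_{r'}}\le2K$, and we conclude by i). ∎

## 5. Composition of symbols.

For functions of $X=(x,\xi)$ and $Y=(y,\eta)$, set

$$\Lambda=\sum_{j=1}^n(\partial_{\xi_j}\partial_{y_j}-\partial_{x_j}\partial_{\eta_j}).$$

We use the standard composition formula ([Z], Chapter 4). If all the derivatives of $F$ and of $G$ are bounded by a fixed power of $1+|X|$, then $Op_h(F)Op_h(G)=Op_h(F\#G)$, where

$$(F\#G)(X)=\big(e^{-ih\Lambda/2}(F\otimes G)\big)(X,X). \tag{5.1}$$

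Here $e^{it\Lambda}$ is a Fourier multiplier on $\mathcal S'(\mathbb R^{4n})$. It is a product of $2n$ elementary factors, and we shall show that each of them is a contraction.

**Lemma 5.1.** *Let $\mu$ be a complex measure of total mass $1$ on $\{z\in\mathbb C^d:|\mathrm{Im}\,z|_\infty\le1/2\}$, such that*

$$\int(e^{4|z|_\infty}-1)\,d|\mu|(z)\le1. \tag{5.2}$$

*If $\Psi$ is holomorphic and $|\Psi|\le1$ for $|\mathrm{Im}\,z|_\infty<1$, then $|\int\Psi\,d\mu|\le1$.*

*Proof.* Fix $z\neq0$ with $|\mathrm{Im}\,z|_\infty\le1/2$, and let $g(s)=\Psi(sz)$. This function is holomorphic and bounded by $1$ in the disc of radius $1/(2|z|_\infty)$ about each $s\in[0,1]$. The Schwarz–Pick inequality gives

$$|g'(s)|\le2|z|_\infty(1-|g(s)|^2)\le4|z|_\infty\big(1-|g(0)|+|g(s)-g(0)|\big).$$

By Gronwall's lemma,

$$|\Psi(z)-\Psi(0)|\le(1-|\Psi(0)|)(e^{4|z|_\infty}-1).$$

Using (5.2), we obtain $|\int\Psi\,d\mu|\le|\Psi(0)|+(1-|\Psi(0)|)=1$. ∎

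**Lemma 5.2.** *There is an absolute constant $c_0>0$ with the following property. Let $\rho,\rho',\delta,\delta'>0$, and let $t$ be real with $|t|\le c_0\delta\delta'$. If $\Psi$ is holomorphic and bounded by $M$ in $T_{\rho+\delta}\times T_{\rho'+\delta'}$, then $e^{it\Lambda}\Psi$ is holomorphic and bounded by $M$ in $T_\rho\times T_{\rho'}$.*

*Proof.* The factors $e^{\pm it\partial_1\partial_2}$ of $e^{it\Lambda}$ act on disjoint pairs of variables. It suffices to treat one of them, with the other variables as parameters. By dilation and reflection, we may assume that $\delta=\delta'=1$ and $t>0$.

The operator $e^{it\partial_1\partial_2}$ is the convolution with $(2\pi t)^{-1}e^{ix_1x_2/t}$. Set $\chi=\frac12\tanh$ and consider the contour

$$z_1=x_1+i\chi(x_2),\qquad z_2=x_2+i\chi(x_1),\qquad x\in\mathbb R^2.$$

On it, $\mathrm{Im}(z_1z_2)=x_1\chi(x_1)+x_2\chi(x_2)$. Let $\mu_t$ be the measure $(2\pi t)^{-1}e^{iz_1z_2/t}dz_1\wedge dz_2$ on this contour. It is finite, since

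$$d|\mu_t|\le\frac1{\pi t}\,e^{-(x_1\chi(x_1)+x_2\chi(x_2))/t}\,dx. \tag{5.3}$$

We claim that

$$e^{it\partial_1\partial_2}\Psi(w)=\int\Psi(w+z)\,d\mu_t(z).$$

For $\Psi(z)e^{-\eta(z_1^2+z_2^2)}$ with $\eta>0$, this follows from Stokes' formula, since $|e^{iz_1z_2/t}|\le1$ along the linear homotopy from $\mathbb R^2$ to the contour. Letting $\eta\to0$ proves the claim. Taking $\Psi=1$ shows that $\mu_t$ has mass $1$.

We have $x\chi(x)\ge c\min(x^2,|x|)$ for some $c>0$. The substitution $x=\sqrt t\,y$ in (5.3) therefore shows that the integral in (5.2) tends to $0$ with $t$. For $t\le c_0$, Lemma 5.1 applies to $\Psi(w+\cdot)/M$. ∎

The powers of $\Lambda$ are estimated by averaging over signs. Let $J(u,v)=(v,-u)$, and let $\partial_U$ denote the derivative in the direction $U$. Then

$$\Lambda(F\otimes G)(X,Y)=dG(Y)\big(J\nabla F(X)\big)=\mathbf E\,\partial_\varepsilon F(X)\,\partial_{J\varepsilon}G(Y). \tag{5.4}$$

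Cauchy's inequality in the complex line directed by $U\in\mathbb C^{2n}$ gives

$$\|\partial_UG\|_\rho\le\delta^{-1}|U|_\infty\|G\|_{\rho+\delta}. \tag{5.5}$$

We record the resulting semiclassical expansion. It is close in spirit to the symbol estimates of [N-R], and is included for completeness.

**Proposition 5.3.** *If $\|F\|_{r+\delta}\le1$, $\|G\|_{r+\delta}\le1$ and $h\le c_0\delta^2/2$, then for every $N\ge1$,*

$$\Big\|F\#G-\sum_{k<N}\frac{(-ih/2)^k}{k!}\,\Lambda^k(F\otimes G)\big|_{X=Y}\Big\|_r\le\Big(\frac{2eNh}{\delta^2}\Big)^N.$$

*Proof.* By (5.4) and (5.5), $|\Lambda^N(F\otimes G)|\le(2N/\delta)^{2N}$ in $T_{r+\delta/2}\times T_{r+\delta/2}$. Apply Taylor's formula in $h$ to (5.1), and use Lemma 5.2 in the integral remainder. This gives the bound $(h/2)^N(2N/\delta)^{2N}/N!$, and $N!\ge(N/e)^N$. ∎

## 6. Proof of Theorem 1.4.

Under (A), all the derivatives of $a$ of order at least $2$ are bounded on $\mathbb R^{2n}$. For such real symbols, $Op_h(a)$ is essentially self-adjoint on $\mathcal S(\mathbb R^n)$, and $e^{-itH/h}$ acts continuously in $\mathcal S(\mathbb R^n)$ (see [R], [B-R]). We use these facts only qualitatively. Replacing $a$ by $-a$ if necessary, we assume that $t\ge0$.

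Hypothesis (A) says that $\nabla a$ is $\lambda$-Lipschitz on $T_R$ for the norm $|\cdot|_\infty$. Since $\nabla a$ is real at real points, $|\mathrm{Im}\,\nabla a(Z)|_\infty\le\lambda|\mathrm{Im}\,Z|_\infty$. By Gronwall's lemma, $\Phi_s$ extends to a holomorphic map from $T_{\rho e^{-\lambda s}}$ to $T_\rho$, for $\rho\le R$ and $s\ge0$. Hence

$$\|G\circ\Phi_s\|_{\rho e^{-\lambda s}}\le\|G\|_\rho. \tag{6.1}$$

Set $\{a,G\}=\partial_\xi a\cdot\partial_xG-\partial_xa\cdot\partial_\xi G$, and define $\mathcal RG$ by

$$\frac ih\,[H,Op_h(G)]=Op_h(\{a,G\}+\mathcal RG).$$

**Lemma 6.1.** *If $0<\rho\le R/2$ and $4h\le c_0R\delta$, then*

$$\|\mathcal RG\|_\rho\le\frac{36\,\lambda h^2}{R\,\delta^3}\,\|G\|_{\rho+\delta}.$$

*Proof.* By (5.1), the symbol of $\frac ih[H,Op_h(G)]$ is the restriction to the diagonal of $\frac2h\sin(h\Lambda/2)(a\otimes G)$. Taylor's formula gives

$$\mathcal RG=-\frac{h^2}8\int_0^1(1-s)^2\cos(sh\Lambda/2)\,\Lambda^3(a\otimes G)\big|_{X=Y}\,ds.$$

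Use the second expression in (5.4) twice and the first one once. With two independent sign vectors $\varepsilon,\varepsilon'$, we obtain

$$\Lambda^3(a\otimes G)(X,Y)=\mathbf E\,d^3G(Y)\big(J\varepsilon,J\varepsilon',Jv(X)\big),\qquad v=\partial_\varepsilon\partial_{\varepsilon'}\nabla a.$$

By (A), $|\partial_{\varepsilon'}\nabla a|_\infty\le\lambda$ in $T_R$. By (5.5), $|v|_\infty\le4\lambda/R$ in $T_{3R/4}$. Three more applications of (5.5) give

$$|\Lambda^3(a\otimes G)|\le\frac{4\lambda}R\Big(\frac6\delta\Big)^3\|G\|_{\rho+\delta}\qquad\text{in }T_{3R/4}\times T_{\rho+\delta/2}.$$

We conclude by Lemma 5.2, with the margins $R/4$ and $\delta/2$. ∎

*End of the proof of Theorem 1.4.* Define

$$G_0(s)=F\circ\Phi_s,\qquad G_{k+1}(s)=\int_0^s\big(\mathcal RG_k(\sigma)\big)\circ\Phi_{s-\sigma}\,d\sigma.$$

Let $N$ be an integer with

$$1\le N\le\frac{c_0Rr_t}{8h}, \tag{6.2}$$

and set $\rho_k(s)=(1-k/2N)\,r_s$. For $0\le s\le t$ and $k<N$, Lemma 6.1 applies with $\delta=r_s/2N$. Since $\theta_s'=3\lambda\theta_s$, it gives

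$$\|\mathcal RG_k(s)\|_{\rho_{k+1}(s)}\le96N^3\theta_s'\,\|G_k(s)\|_{\rho_k(s)}.$$

By (6.1) and induction, $\|G_k(s)\|_{\rho_k(s)}\le(96N^3\theta_s)^k/k!$ for $k\le N$. As $96e<300$, the last step of this induction yields

$$\|G_N(t)\|_{r_t/2}\le\int_0^t\|\mathcal RG_{N-1}(s)\|_{r_s/2}\,ds\le(300N^2\theta_t)^N. \tag{6.3}$$

The functions $G_k$ do not depend on $N$. So (6.3) holds for every $N$ satisfying (6.2).

The sum $F_s=\sum_{k<N}G_k(s)$ satisfies $F_0=F$ and

$$\partial_sF_s=\{a,F_s\}+\mathcal RF_s-\mathcal RG_{N-1}(s).$$

Let $U(s)=e^{-isH/h}$ and $f,g\in\mathcal S(\mathbb R^n)$. For fixed $n$, all the derivatives in $X$ of $F_s$ and $\partial_sF_s$ are $O(1+|X|)$ on $\mathbb R^{2n}$, uniformly in $s\in[0,t]$. We may therefore differentiate:

$$\frac d{ds}\langle Op_h(F_s)U(t-s)f,U(t-s)g\rangle=-\langle Op_h(\mathcal RG_{N-1}(s))U(t-s)f,U(t-s)g\rangle.$$

Since $r_s/2\ge\kappa$, Theorem 1.1 and (6.3) give

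$$\|U(t)^*Op_h(F)U(t)-Op_h(F_t)\|\le(300N^2\theta_t)^N. \tag{6.4}$$

Choose $c>0$ with $c\le c_0/8$ and $300c^2\le1/e$, and let $N$ be the integer part of $c/\sqrt{\theta_t}$.

Suppose first that $N\ge1$. Then (6.2) holds, because $\theta_t^{-1/2}=R^{1/2}r_t^{3/2}/h\le Rr_t/h$. The right side of (6.4) is at most $e^{-N}$, which proves (1.6). Applying (6.3) with each $k<N$ in place of $N$, we also obtain

$$\|F_t-F\circ\Phi_t\|_{r_t/2}\le\sum_{1\le k<N}(300k^2\theta_t)^k\le300\,\theta_t\sum_{k\ge1}k^2e^{1-k}.$$

If $N=0$, we take $F_t=F\circ\Phi_t$. The left side of (1.6) is then at most $2$, by (6.1) and Theorem 1.1, while $e^{-c/\sqrt{\theta_t}}\ge1/e$.

In both cases, (1.5) follows from (1.6) and Theorem 1.1, since $e^{-c/\sqrt\theta}=O(\theta)$. ∎

## 7. Proof of Theorem 1.5.

We take $c$ small enough that $\kappa\le r/2$. By Theorem 1.1, the operators $A_n=Op_h(F_n)\otimes I$ are contractions. It suffices to prove convergence on the vectors $f=\phi\otimes\Omega\otimes\Omega\otimes\cdots$, where $\phi$ is a unit vector of $L^2(\mathbb R^d)$.

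Let $\nu_\phi$ be the image of the probability measure $|\mathcal V\phi|^2$ under $(X,\tau,\varepsilon)\mapsto X+i\kappa\varepsilon$, and write $\nu=\nu_\Omega$. Since $\mathcal V$ respects tensor products, (2.3) gives, for $m>n\ge d$,

$$\|(A_m-A_n)f\|^2\le\int|F_m-F_n|^2\,d\nu_\phi\,d\nu^{\otimes(m-d)}.$$

By dominated convergence, we may fix the first $d$ variables. We are thus reduced to the case $d=0$.

Under $\nu$, the density of the real part is the convolution of $P$ with $(\pi h)^{-1}e^{-|X|^2/h}$. So $\nu$ is the dilation by $\sqrt h$ of a fixed law with exponential tails. If $c$ is small enough,

$$\int(e^{4|Z|_\infty/r}-1)\,d\nu(Z)\le\tfrac14. \tag{7.1}$$

Let $\nu'$ and $\nu''$ be the images of $\nu$ under $Z\mapsto(Z,\overline Z)$ and $Z\mapsto(Z,0)$. Let $\delta_0$ be the Dirac mass at the origin of $\mathbb C^4$. For a finitely supported complex sequence $\zeta=(\zeta_j',\zeta_j'')$, set

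$$\mu_j=\delta_0+\zeta_j'(\nu'-\delta_0)+\zeta_j''(\nu''-\delta_0),\qquad\Theta(\zeta)=\int F(Z)\,\overline{F(\overline{Z'})}\,\prod_jd\mu_j(Z_j,Z_j').$$

The integrand is holomorphic. By (7.1) and Lemma 5.1, applied for each $j$ in turn, $|\Theta(\zeta)|\le1$ when $|\zeta|_\infty\le2$. The homogeneous part of degree $k$ of $\Theta$ is therefore bounded by $2^{-k}$ for $|\zeta|_\infty\le1$. It extends to a continuous polynomial on the Banach space of sequences tending to zero.

By the Littlewood–Bogdanowicz–Pełczyński theorem (see [D]), every continuous polynomial on this space is a uniform limit, on the unit ball, of polynomials in finitely many coordinates. If $\pi_n$ denotes truncation after the index $n$, it follows that

$$\eta_n=\sup_{|\zeta|_\infty\le1}|\Theta(\zeta)-\Theta(\pi_n\zeta)|\longrightarrow0.$$

Take $(\zeta_j',\zeta_j'')=(1,0)$ for $j\le n$, and $(0,0)$ for $j>m$. Then $\Theta(\pi_n\zeta)=\int|F_n|^2d\nu^{\otimes m}$. If the entries with $n<j\le m$ equal $(1,0)$, then $\Theta(\zeta)=\int|F_m|^2d\nu^{\otimes m}$. If they equal $(0,1)$, then $\Theta(\zeta)=\int F_m\overline{F_n}\,d\nu^{\otimes m}$. Consequently,

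$$\int|F_m-F_n|^2\,d\nu^{\otimes m}\le3\eta_n,$$

and $(A_nf)$ is a Cauchy sequence. ∎

## References.

[A-J-N1] L. Amour, L. Jager, J. Nourrigat, *On bounded pseudodifferential operators in a high-dimensional setting,* arXiv:1303.1972.

[A-J-N2] L. Amour, L. Jager, J. Nourrigat, *On bounded Weyl pseudodifferential operators in Wiener spaces,* J. Funct. Anal. **269** (2015), 2747–2812.

[A-L-N1] L. Amour, R. Lascar, J. Nourrigat, *Beals characterization of pseudodifferential operators in Wiener spaces,* arXiv:1507.02567.

[A-L-N2] L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED,* arXiv:1610.06379.

[A-N] L. Amour, J. Nourrigat, *Weyl composition of symbols in large dimension,* arXiv:1307.5000.

[B-G-P] D. Bambusi, S. Graffi, T. Paul, *Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time,* Asymptot. Anal. **21** (1999), 149–160.

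[B-R] A. Bouzouina, D. Robert, *Uniform semiclassical estimates for the propagation of quantum observables,* Duke Math. J. **111** (2002), 223–252.

[C-V] A. P. Calderón, R. Vaillancourt, *A class of bounded pseudo-differential operators,* Proc. Nat. Acad. Sci. U.S.A. **69** (1972), 1185–1187.

[C] H. O. Cordes, *On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators,* J. Funct. Anal. **18** (1975), 115–131.

[D] S. Dineen, *Complex analysis on infinite dimensional spaces,* Springer, 1999.

[D-G] P. D. Drummond, C. W. Gardiner, *Generalised P-representations in quantum optics,* J. Phys. A **13** (1980), 2353–2368.

[G-M-P] F. Golse, C. Mouhot, T. Paul, *On the mean field and classical limits of quantum mechanics,* Comm. Math. Phys. **343** (2016), 165–205.

[K] T. Kato, *Boundedness of some pseudo-differential operators,* Osaka J. Math. **13** (1976), 1–9.

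[M] J. Malartre, *An Egorov-type theorem for analytic Wick observables in quantum field theory,* arXiv:2610.39806.

[N-R] J. Nourrigat, C. Royer, *Thermodynamic limits for Hamiltonians defined as pseudodifferential operators,* Comm. Partial Differential Equations **29** (2004).

[R] D. Robert, *Autour de l'approximation semi-classique,* Progress in Mathematics **68**, Birkhäuser, 1987.

[S] J. Sjöstrand, *Potential wells in high dimensions I,* Ann. Inst. H. Poincaré Phys. Théor. **58** (1993), 1–41.

[Z] M. Zworski, *Semiclassical analysis,* Graduate Studies in Mathematics **138**, Amer. Math. Soc., 2012.
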